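\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Tm}{\mathcal{T}_\mu}
\newcommand{\Ber}{\widetilde{\mathcal{T}}_\mu}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\g}{\gamma}

\begin{document}

\title[Toeplitz operators and arbitrary radial weights]{Toeplitz operators and Carleson measures for Bergman spaces induced by arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om$ be any radial weight on the unit disc. We show that a positive Toeplitz operator $\Tm$ is bounded on $A^2_\om$ if and only if its Berezin transform is bounded, and that the two norms are comparable with an absolute constant. We describe the $q$-Carleson measures for $A^p_\om$ for all $0<p,q<\infty$. We prove that the Carleson measure criterion of Pel\'aez, R\"atty\"a and Sierra for $\Tm:A^p_\om\to A^q_\om$, $1<p,q<\infty$, is valid exactly when $p=q=2$ or $\om$ is doubling. On a modified scale of spaces through $A^2_\om$, we characterize boundedness and compactness for all radial weights and all $1<p,q<\infty$.
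\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\D$ for the unit disc, $\T$ for its boundary and $dA$ for normalized area measure. A radial weight is a nonnegative $\om\in L^1[0,1)$, extended to $\D$ by $\om(z)=\om(|z|)$, such that $\widehat\om(r)=\int_r^1\om(x)\,dx>0$ for all $r<1$. The analytic functions in $L^p_\om=L^p(\D,\om\,dA)$ form the Bergman space $A^p_\om$. With $m_n=\int_\D|z|^{2n}\om\,dA$, the reproducing kernel of $A^2_\om$, its diagonal and its normalization are
$$
B_a(z)=\sum_{n=0}^\infty\frac{(\overline az)^n}{m_n},\qquad K(a)=B_a(a),\qquad b_a=\frac{B_a}{K(a)^{1/2}}.
$$
The Bergman projection is $P_\om f(z)=\int_\D f\,\overline{B_z}\,\om\,dA$. Throughout, $\mu$ is a finite positive Borel measure on $\D$. Its Toeplitz operator and Berezin transform are
$$
\Tm f(z)=\int_\D f\,\overline{B_z}\,d\mu,\qquad \Ber(a)=\int_\D|b_a|^2\,d\mu .
$$
We call $\Tm$ bounded if it extends boundedly from the polynomials. We call $\mu$ a $q$-Carleson measure for $A^p_\om$ if $Id:A^p_\om\to L^q_\mu$ is bounded.

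The weight is doubling, $\om\in\DD$, if $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$. It is regular if in addition $\om(r)\asymp\widehat\om(r)/(1-r)$. Let $S(a)$ be the Carleson square of side $1-|a|$ determined by $a$, and let $p'=p/(p-1)$. Our starting point is the main theorem of Pel\'aez, R\"atty\"a and Sierra \cite[Theorem~1]{PRS}.

\begin{lettertheorem}\label{A}
Let $\om$ be regular, $1<p\le q<\infty$ and $\g=\frac1p+\frac1{q'}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Tm:A^p_\om\to A^q_\om$ is bounded;
\item[(ii)] $\Ber(a)\lesssim\om(S(a))^{\g-1}$;
\item[(iii)] $\mu$ is a $\g x$-Carleson measure for $A^x_\om$ for some, or all, $x>0$;
\item[(iv)] $\mu(S(a))\lesssim\om(S(a))^\g$.
\end{enumerate}
\end{lettertheorem}

For regular weights, (i) and (iii) are also equivalent when $q<p$ \cite[Theorem~2]{PRS}. Du and Li \cite{DL} and Duan, Guo, Wang and Wang \cite{DGWW} extended Theorem~\ref{A} to weights that are both doubling and reverse doubling. Carleson measures have been described for $\om\in\DD$ \cite{PR15} and for classes of smooth, rapidly decreasing weights \cite{PP}. Toeplitz operators for weights of the latter kind are studied in \cite{LR,APP}. To our knowledge no description is available for a general radial weight, which may vanish on annuli and alternate between slow and very fast decay. In this paper we make no assumption on the weight.

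The geometry that replaces the Carleson squares is read off the kernel. Put
$$
W(z)=\max_{n\ge0}\frac{|z|^{2n}}{m_n},\qquad \tau(z)=\frac{W(z)}{K(z)}\in(0,1].
$$
For orientation, $W\asymp1/\widehat\om$ and $\tau\asymp1-|z|$ if $\om\in\DD$, whereas $\tau\asymp(1-|z|)^{1+\beta/2}$ and $W\asymp1/(\tau\om)$ if $\om=\exp(-(1-|z|)^{-\beta})$. Let $r_0=0$, and let $r_{k+1}$ be the least $r>r_k$ with
\begin{equation}\label{rk}
W(r_k)W(r)=e\,W(\sqrt{r_kr})^2 .
\end{equation}
The annuli $R_k=\{r_k\le|z|<r_{k+1}\}$ partition $\D$. Lengths on $\T$ are normalized so that $|\T|=1$. Let $I_z$ be the open arc of length $\tau(z)$ centred at $z/|z|$, with $I_0=\T$ and $0/|0|=1$. For an arc $I\subset\T$ put
$$
S_k(I)=\{z\in R_k:\ z/|z|\in I,\ \tau(z)\le|I|\}.
$$
For a positive measure $\nu$ define
$$
\CC_\g(\nu)=
\begin{cases}
\displaystyle\sup_{k,I}\frac{\nu(S_k(I))}{|I|^\g},&\g\ge1,\\[3mm]
\displaystyle\Bigg(\sum_{k}\int_\T\bigg(\int_{\{z\in R_k:\,\xi\in I_z\}}\frac{d\nu(z)}{\tau(z)}\bigg)^{\frac1{1-\g}}d\xi\Bigg)^{1-\g},&0<\g<1.
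\end{cases}
$$

\begin{theorem}\label{T1}
Let $\om$ be a radial weight. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Tm$ is bounded on $A^2_\om$;
\item[(ii)] $\Ber\in L^\infty$;
\item[(iii)] $\mu$ is a $p$-Carleson measure for $A^p_\om$ for some, or all, $p>0$;
\item[(iv)] $\CC_1(W\mu)<\infty$.
\end{enumerate}
There is an absolute constant $C$, the same for all weights, such that
$$
\|\Ber\|_{L^\infty}\le\|\Tm\|_{A^2_\om\to A^2_\om}\le C\|\Ber\|_{L^\infty}.
$$
Moreover, $\Tm$ is compact on $A^2_\om$ if and only if $\Ber(a)\to0$ as $|a|\to1^-$.
\end{theorem}

Behind this result is an embedding theorem for the whole range of exponents. Let $\mu_k$ denote the restriction of $\mu$ to $\{|z|\ge r_k\}$.

\begin{theorem}\label{T2}
Let $\om$ be a radial weight, $0<p,q<\infty$ and $\g=q/p$. Then
$$
\|Id\|^q_{A^p_\om\to L^q_\mu}\asymp\CC_\g(W^\g\mu).
$$
If $p\le q$, both sides are comparable to $\sup_{a\in\D}\int_\D|b_a|^{2\g}\,d\mu$. The embedding is compact if and only if $\CC_\g(W^\g\mu_k)\to0$ as $k\to\infty$. For $q<p$ this holds whenever the embedding is bounded.
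\end{theorem}

The proof uses the logarithmic convexity of the moments. On each $R_k$ the function $W$ is comparable to a monomial, and $A^p_\om$ behaves like an $\ell^p$-sum of Hardy spaces on slightly larger annuli. Seip \cite{S} used Hardy-type Carleson conditions on a sequence of annuli for small Bergman spaces. Block decompositions for general radial weights are due to Lusky and Harutyunyan \cite{L,HL}, and the maximal term is the basic object of Wiman--Valiron theory. On a single annulus we follow the classical maximal function proofs of the Hardy space embedding theorems, cf.\ \cite{Lu}.

One would like Theorem~\ref{A} to hold for all radial weights and all exponents. It does not, and the next result determines exactly how far its Carleson criterion extends.

\begin{theorem}\label{T3}
Let $\om$ be a radial weight, $1<p,q<\infty$ and $\g=\frac1p+\frac1{q'}$. The following are equivalent:
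\begin{enumerate}
\item[(a)] for every $\mu$, the operator $\Tm:A^p_\om\to A^q_\om$ is bounded if and only if $\mu$ is a $\g x$-Carleson measure for $A^x_\om$ for some, or all, $x>0$;
\item[(b)] $p=q=2$ or $\om\in\DD$.
\end{enumerate}
If $\om\in\DD$ and $p\le q$, then the four conditions of Theorem~\ref{A} are equivalent.
\end{theorem}

The doubling half rests on the $L^p_\om$-boundedness of $P_\om$ proved in \cite{PR21}. For $p\le q$ it can also be obtained by inserting that result into the arguments of \cite{PRS}. The converse is a Toeplitz counterpart of the recent theorem of Li and Wang \cite{LW} that $P_\om$ is bounded on $L^p_\om$, $p\ne2$, only if $\om\in\DD$. We do not use their theorem, but Lemma~\ref{nondoubling} is close in spirit to their argument on moments.

In the cases excluded by (b) we do not characterize the bounded operators $\Tm:A^p_\om\to A^q_\om$. Proposition~\ref{monotone} shows that for $p=q$ no condition on the size of $\mu$ can do so. The obstruction disappears on the scale $X^p_\om$ of analytic functions with
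$$
\|f\|_{X^p_\om}^p=\int_\D|f|^p\,W^{1-\frac p2}\,\om\,dA<\infty .
$$
Here $X^2_\om=A^2_\om$. For the exponential weights above, $X^p_\om$ is the customary space $A^p_{\om^{p/2}}$, up to a power of $\tau$ in the weight.

\begin{theorem}\label{T4}
Let $\om$ be a radial weight, $1<p,q<\infty$ and $\g=\frac1p+\frac1{q'}$. Then
$$
\|\Tm\|_{X^p_\om\to X^q_\om}\asymp\CC_\g(W\mu).
$$
If $p\le q$, both sides are comparable to $\|\tau^{1-\g}\Ber\|_{L^\infty}$, and $\Tm$ is compact if and only if $\tau(a)^{1-\g}\Ber(a)\to0$ as $|a|\to1^-$. If $q<p$, then $\Tm$ is compact whenever it is bounded.
\end{theorem}

Section~\ref{s2} contains the estimates for $W$ and the kernels. Theorem~\ref{T2} is proved in Section~\ref{s3}, and the remaining theorems in Section~\ref{s4}. Implicit constants depend only on the exponents and on an upper bound for $m_0/m_1$. In statements about doubling weights they may also depend on $\om$.

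\section{Estimates for the maximal term and the reproducing kernels}\label{s2}

We write $|z|=e^{-t}$, and $F[t]$ for the value of a radial function $F$ on this circle. Likewise $M_p[t,f]$ is the $L^p$-mean of $f$ over this circle. Functions of $t$ are also regarded as radial functions on $\D$.

The sequence $m_n$ is logarithmically convex, decreases strictly to $0$, and satisfies $m_n^{1/n}\to1$. Hence $s_n=\frac12\log(m_n/m_{n+1})$ is positive and decreases to $0$. Put
$$
\ell_n(t)=-2nt-\log m_n,\qquad \Phi(t)=\log W[t]=\max_n\ell_n(t).
$$
Since $\ell_{n+1}(t)-\ell_n(t)=2(s_n-t)$, we have $\Phi=\ell_n$ on $[s_n,s_{n-1}]$, where $s_{-1}=\infty$. Thus $\Phi$ is convex and nonincreasing, and $\Phi(t)\to\infty$ as $t\to0^+$. By continuity, the radii in \eqref{rk} exist and tend to $1$.

For $x=n+\theta$ with $0\le\theta\le1$, let $\ell_x=(1-\theta)\ell_n+\theta\ell_{n+1}$. This is the supporting line of $\Phi$ with slope $-2x$. The gap $\Delta_x=\Phi-\ell_x$ is convex with minimum $0$, and
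\begin{equation}\label{round}
\Delta_x\le\Delta_{\lceil x\rceil}+2s_0 .
\end{equation}
Let $t_k=\log(1/r_k)$, and let $k(t)$ be the index of the annulus containing the circle $|z|=e^{-t}$. Set $n_0=0$. For $k\ge1$ choose an integer $n_k$ such that $\Delta_{n_k}$ vanishes at $\frac{t_k+t_{k+1}}2$. Since $W(r_1)=eW(0)$, we have $t_1<s_0$, and $n_k\ge1$ for $k\ge1$. Finally, put
$$
d\Lambda=W\om\,dA .
$$
For integers $n$, the measure $e^{-\Delta_n}d\Lambda=m_n^{-1}|z|^{2n}\om\,dA$ has total mass $1$.

\begin{lemma}\label{annuli}
\begin{enumerate}
\item[(i)] $\Delta_{n_k}\le1$ on $\overline{R_k}$, and $\Lambda(R_k)\le e$.
\item[(ii)] For all $x\ge0$ and $s,t>0$,
$$
|k(s)-k(t)|\le\Delta_x(s)+\Delta_x(t)+2 .
$$
Consequently $W[\frac{s+t}2]\le e^{1-|k(s)-k(t)|/2}\,(W[s]W[t])^{1/2}$.
\item[(iii)] For $\lambda>0$ and integers $n\ge0$ we have $\int_\D e^{-\lambda\Delta_n}d\Lambda\asymp1$, with constants depending only on $\lambda$.
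\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$ and every $x$, \eqref{rk} says that
\begin{equation}\label{gap}
\Delta_x(t_k)+\Delta_x(t_{k+1})-2\Delta_x\big(\tfrac{t_k+t_{k+1}}2\big)=1 .
\end{equation}
Taking $x=n_k$ and using convexity gives $\Delta_{n_k}\le1$ on $\overline{R_k}$. For $k=0$ this follows from $W(r_1)=eW(0)$. Hence $\Lambda(R_k)\le e\int e^{-\Delta_{n_k}}d\Lambda=e$.

At least $|k(s)-k(t)|-1$ of the intervals $[t_{j+1},t_j]$, $j\ge1$, lie between $s$ and $t$. The convex function $\Delta_x$ is monotone on all of them but at most one. On an interval where it is monotone, it changes by at least $1$, by \eqref{gap}. Its total variation between $s$ and $t$ is at most $\Delta_x(s)+\Delta_x(t)$. This proves the first inequality in (ii). For the second, choose $x$ with $\Delta_x(\frac{s+t}2)=0$, so that $\Delta_x(s)+\Delta_x(t)=\Phi(s)+\Phi(t)-2\Phi(\frac{s+t}2)$.

The upper bound in (iii) follows from (i) and from (ii) applied with a zero $s$ of $\Delta_n$. The lower bound is clear if $\lambda\le1$. If $\lambda>1$, write $1=\theta/2+(1-\theta)\lambda$ with $0<\theta<1$. H\"older's inequality gives
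$$
1=\int e^{-\Delta_n}d\Lambda\le\Big(\int e^{-\Delta_n/2}d\Lambda\Big)^\theta\Big(\int e^{-\lambda\Delta_n}d\Lambda\Big)^{1-\theta},
$$
and the first factor is bounded.
\end{proof}

To treat both scales at once, for $0<p,\alpha<\infty$ let $A^{p,\alpha}$ consist of the analytic $f$ with
$$
\|f\|_{p,\alpha}^p=\int_\D\big(|f|W^{-\alpha}\big)^p\,d\Lambda<\infty .
$$
Thus $A^p_\om=A^{p,1/p}$ and $X^p_\om=A^{p,1/2}$. By Lemma~\ref{annuli}(iii) with $n=0$, each $A^{p,\alpha}$ is the Bergman space of an integrable radial weight. In particular, the polynomials are dense in it.

\begin{lemma}\label{means}
Let $f\in A^{p,\alpha}$ and $U(t)=M_p^p[t,f]\,W[t]^{-\alpha p}$. Then
$$
\sum_k\sup_{R_k}U\lesssim\|f\|_{p,\alpha}^p .
$$
If $p=2$ and $\alpha=1/2$, the constant is absolute.
\end{lemma}

\begin{proof}
Let $\lambda=\alpha p$ and $f\not\equiv0$. Since $\int U\,d\Lambda=\|f\|^p_{p,\alpha}$, it suffices to prove that
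\begin{equation}\label{local}
U(s)\lesssim\int_\D U(t)\,e^{-\lambda|k(t)-k(s)|}\,d\Lambda,\qquad s>0.
\end{equation}
By Hardy's convexity theorem, $\log M_p^p[t,f]$ is convex and nonincreasing in $t$. It therefore has a supporting line at $s$ of slope $-2\lambda x$ for some $x\ge0$. This means that $U(t)\ge U(s)e^{\lambda(\Delta_x(s)-\Delta_x(t))}$ for all $t$. By Lemma~\ref{annuli}(ii), the integrand in \eqref{local} is then at least $e^{-2\lambda}U(s)e^{-2\lambda\Delta_x(t)}$. Now \eqref{round} and Lemma~\ref{annuli}(iii) give \eqref{local}.

If $p=2$ and $\alpha=1/2$, both sides of \eqref{local} are additive over the terms of the Taylor series of $f$. For a monomial, $x$ is an integer, so \eqref{round} is not needed and the constant is absolute.
\end{proof}

We next identify $\tau$ as a distance. For an integer $n\ge0$, let $\sigma_n^-<\sigma_n^+$ be the endpoints of the interval $\{t:\Delta_n(t)\le2\}$. Here $\sigma_n^->0$, and $\sigma_n^+=\infty$ only for $n=0$. On this interval define the concave function
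$$
d_n(t)=\min\{1,\ t-\sigma_n^-,\ \sigma_n^+-t\}.
$$

\begin{lemma}\label{kernel}
The following hold with absolute constants.
\begin{enumerate}
\item[(i)] If $\Delta_n(t)\le1$, then $\tau[t]\asymp d_n(t)$.
\item[(ii)] Let $a=e^{-t+i\theta}$ and $z=e^{-s+i\varphi}$. Suppose that $\Delta_n\le1$ and $d_n\le d_n(t)$ on the closed interval between $s$ and $t$. If $|\varphi-\theta|\le c\,d_n(t)$, where $c>0$ is a small absolute constant, then $|b_a(z)|^2\gtrsim W(z)/\tau(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $d=d_n(t)$ and $c_j=e^{\ell_j(t)}$. Then $K[t]=\sum_jc_j$ and $c_n\asymp W[t]$. From $\ell_j(t\pm d)\le\Phi(t\pm d)\le\ell_n(t\pm d)+2$ we get
\begin{equation}\label{decay}
c_j\le e^2c_n\,e^{-2|j-n|d},
\end{equation}
so $K[t]\lesssim c_n/d$.

The reverse inequality is trivial if $d=1$. Otherwise let $\sigma$ be an endpoint $\sigma_n^\pm$ at distance $d$ from $t$, and choose an integer $l$ with $\Delta_l(\sigma)=0$. The affine function $\ell_l-\ell_n$ equals $2$ at $\sigma$ and is at most $1$ at $t$. Hence
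$$
2|l-n|d\ge1,\qquad \ell_l(t)-\ell_n(t)\ge-2|l-n|d .
$$
Since $j\mapsto\ell_j(t)$ is concave, $\ell_j(t)-\ell_n(t)\ge-2|j-n|d$ for all $j$ between $n$ and $l$. So at least $1/(2d)$ indices $j$ satisfy $c_j\ge c_n/e$, and $K[t]\gtrsim c_n/d$.

(ii) Let $t'=\frac{s+t}2$. By concavity and the hypothesis, $d_n(t)/2\le d_n(t')\le d_n(t)$. Applying \eqref{decay} and (i) at $t'$ gives
\begin{align*}
|B_a(z)|&=\Big|\sum_je^{\ell_j(t')}e^{i(j-n)(\varphi-\theta)}\Big|
\ge K[t']-|\varphi-\theta|\sum_j|j-n|e^{\ell_j(t')}\\
&\ge K[t']\Big(1-\frac{C|\varphi-\theta|}{d_n(t')}\Big).
\end{align*}
For small $c$ it follows that
$$
|B_a(z)|^2\gtrsim K[t']^2\asymp\frac{e^{\ell_n(s)+\ell_n(t)}}{\tau(a)^2}\asymp\frac{W(z)K(a)}{\tau(a)}.\qedhere
$$
\end{proof}

The last lemma of this section passes from kernel tests to the sets $S_k(I)$.

\begin{lemma}\label{cover}
Let $\g\ge1$. For all $k$ and $I$, with constants depending only on $\g$,
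\begin{align}
\int_{S_k(I)}W^\g\,d\mu&\lesssim|I|^\g\sup_{a\in\overline{R_k}}\int_\D|b_a|^{2\g}\,d\mu,\label{cov1}\\
\int_{S_k(I)}W\,d\mu&\lesssim|I|^\g\sup_{a\in\overline{R_k}}\tau(a)^{1-\g}\,\Ber(a).\label{cov2}
\end{align}
\end{lemma}

\begin{proof}
Let $n=n_k$. By Lemma~\ref{kernel}(i), $d_n\le C|I|$ on $S_k(I)$. Since $d_n$ is concave, the set $\{t\in[t_{k+1},t_k]:d_n(t)\le C|I|\}$ consists of at most two closed intervals. On each of them $d_n$ attains its maximum at a finite point $t^*$.

For each such interval, divide $I$ into $O(|I|/d_n(t^*))$ arcs of angular length at most $c\,d_n(t^*)$. Place a point of modulus $e^{-t^*}$ over each arc. By Lemma~\ref{kernel}, we obtain points $a_i\in\overline{R_k}$ and sets $E_i$ covering $S_k(I)$ such that
$$
W\lesssim\tau(a_i)|b_{a_i}|^2\ \text{ on }E_i,\qquad\sum_i\tau(a_i)\lesssim|I|.
$$
At $z=0$ the first inequality holds by continuity. Since $\sum_i\tau(a_i)^\g\lesssim|I|^\g$, both estimates follow by integrating over $E_i$ and summing.
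\end{proof}

\section{Carleson measures}\label{s3}

We prove the embedding theorem for all the spaces $A^{p,\alpha}$. Let $\mathcal M$ be the uncentred Hardy--Littlewood maximal operator on $\T$, and let $\|\cdot\|_p$ be the norm of $L^p(\T)$. The upper estimate rests on the lower semicontinuous functions
$$
f_k^*(\xi)=\sup\{|f(z)|W(z)^{-\alpha}:\ z\in R_k,\ \xi\in I_z\},\qquad\xi\in\T .
$$

\begin{lemma}\label{maximal}
For $0<p,\alpha<\infty$ we have $\sum_k\|f_k^*\|_p^p\lesssim\|f\|_{p,\alpha}^p$. If $p=2$ and $\alpha=1/2$, the constant is absolute. In particular,
\begin{equation}\label{point}
|f(a)|\lesssim W(a)^\alpha\,\tau(a)^{-1/p}\,\|f\|_{p,\alpha},\qquad a\in\D .
\end{equation}
\end{lemma}

\begin{proof}
Let $n=n_k$. The function $v=(|f|e^{-\alpha\ell_n})^{p/2}$ is a constant multiple of $(|f||z|^{-2\alpha n})^{p/2}$. It is subharmonic in the annulus $\sigma_n^-<t<\sigma_n^+$ and continuous up to the boundary. If $n=0$, the annulus is a disc and the terms with a plus sign below are omitted.

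Put $v^\pm(\zeta)=v(e^{-\sigma_n^\pm}\zeta)$ for $\zeta\in\T$, and let $P$ denote the Poisson integral. By the maximum principle,
$$
v(e^{-t}\zeta)\le P[v^-]\big(e^{-(t-\sigma_n^-)}\zeta\big)+P[v^+]\big(e^{-(\sigma_n^+-t)}\zeta\big).
$$
Suppose that $z=e^{-t}\zeta\in R_k$ and $\xi\in I_z$. Then $|\zeta-\xi|\lesssim d_n(t)$ by Lemma~\ref{kernel}(i). So both Poisson integrals are evaluated in a Stolz region at $\xi$ of absolute aperture. Since $W\ge e^{\ell_n}$, we get $(f_k^*)^{p/2}\lesssim\mathcal Mv^-+\mathcal Mv^+$. Hence, with $U$ as in Lemma~\ref{means},
$$
\|f_k^*\|_p^p\lesssim\|v^-\|_2^2+\|v^+\|_2^2=e^{2\alpha p}\big(U(\sigma_n^-)+U(\sigma_n^+)\big).
$$
Lemma~\ref{annuli} gives $|k(\sigma_n^\pm)-k|\le5$, so Lemma~\ref{means} yields the first assertion. Estimate \eqref{point} follows because $|f(a)|W(a)^{-\alpha}\le f_k^*$ on $I_a$ when $a\in R_k$.
\end{proof}

For the lower estimate we need polynomials with prescribed size on one annulus.

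\begin{lemma}\label{test}
Let $1<p<\infty$, $\alpha>0$, $k\ge0$ and $0\le h\in L^p(\T)$. There is a polynomial $F$ such that
\begin{align}
M_p[t,F]\,W[t]^{-\alpha}&\lesssim e^{-\alpha|k(t)-k|/2}\,\|h\|_p,&&t>0,\label{up}\\
|F(z)|\,W(z)^{-\alpha}&\gtrsim\inf_{I_z}h,&&z\in R_k.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Let $n=n_k$ and put
$$
\delta^-=t_{k+1}-\sigma_n^-,\qquad\delta^+=\sigma_n^+-t_k,\qquad N^\pm=\lfloor\alpha/(2\delta^\pm)\rfloor .
$$
For $k=0$ the objects with a plus sign are omitted. Let $H^\pm$ be the polynomial of degree at most $N^\pm$, real at $0$, whose real part on $\T$ is the Fej\'er mean of $h$ of order $N^\pm$. By the M.~Riesz theorem, $\|H^\pm\|_p\lesssim\|h\|_p$. Define
$$
F(z)=m_n^{-\alpha}z^{\lceil2\alpha n\rceil}\Big(H^-(z/r_{k+1})+\overline{H^+(r_k/\overline z)}\Big).
$$

The function $\Delta_n$ is convex, equals $2$ at $\sigma_n^\pm$, and is at most $1$ on $\overline{R_k}$. Therefore, for all $t$,
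$$
t_{k+1}-t\le\delta^-(1+\Delta_n(t)),\qquad t-t_k\le\delta^+(1+\Delta_n(t)).
$$
The $L^p$-mean of a polynomial $H$ of degree at most $N$ over $|z|=\rho$ is at most $\max\{1,\rho^N\}\|H\|_p$. So the $L^p$-mean of the bracket is $\lesssim e^{\alpha\Delta_n(t)/2}\|h\|_p$. The factor in front has modulus at most $W^\alpha e^{-\alpha\Delta_n}$. Since $\Delta_n(t)\ge|k(t)-k|-3$ by Lemma~\ref{annuli}, we obtain \eqref{up}. In particular, the means of the Laurent polynomial $F$ stay bounded near the origin, so $F$ is a polynomial.

Now let $z\in R_k$. The factor in front has modulus $\gtrsim W(z)^\alpha$, because $|z|\ge e^{-s_0}$ if $k\ge1$, and $n=0$ if $k=0$. Both terms in the bracket have nonnegative real part. Assume that $t-\sigma_n^-\le\sigma_n^+-t$; the other case is symmetric and uses $H^+$. Put $\rho=|z|/r_{k+1}$. Since $t-\sigma_n^-=(t-t_{k+1})+\delta^-$, Lemma~\ref{kernel}(i) gives
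$$
1-\rho\lesssim\tau(z),\qquad(N^-+1)^{-1}\lesssim\tau(z).
$$
Thus the Poisson kernel for the radius $\rho$ and the Fej\'er kernel of order $N^-$ each have mass $\gtrsim1$ on the arc of length $\tau(z)/2$ centred at $1$. Their convolution then has mass $\gtrsim1$ on the concentric arc of length $\tau(z)$. Hence $\operatorname{Re}H^-(z/r_{k+1})\gtrsim\inf_{I_z}h$, which proves \eqref{low}.
\end{proof}

\begin{proposition}\label{embed}
For $0<p,q,\alpha<\infty$,
$$
\|Id\|^q_{A^{p,\alpha}\to L^q_\mu}\asymp\CC_{q/p}(W^{\alpha q}\mu).
$$
If $p=q=2$ and $\alpha=1/2$, the constant in the inequality $\lesssim$ is absolute.
\end{proposition}

\begin{proof}
Write $\g=q/p$, $\nu=W^{\alpha q}\mu$ and $G_k(\xi)=\int_{\{z\in R_k:\,\xi\in I_z\}}\tau^{-1}d\nu$.

\emph{Upper estimate.} Put $\phi=|f|W^{-\alpha}$, so that $\int|f|^qd\mu=\int\phi^qd\nu$. Suppose first that $\g\ge1$. If $z\in R_k$ and $\phi(z)>y$, then $I_z\subset\{f_k^*>y\}$. So $z\in S_k(I)$ for some component $I$ of this open set. Summing over the components and using Chebyshev's inequality, we get
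\begin{align*}
\nu(\{z\in R_k:\phi(z)>y\})&\le\CC_\g(\nu)\,|\{f_k^*>y\}|^\g\\
&\le\CC_\g(\nu)\,\big(\|f_k^*\|_p/y\big)^{q-p}\,|\{f_k^*>y\}| .
\end{align*}
Integration against $qy^{q-1}dy$ gives $\int_{R_k}\phi^qd\nu\le\g\,\CC_\g(\nu)\|f_k^*\|_p^q$. If $\g<1$, Fubini's theorem gives $\int_{R_k}\phi^qd\nu\le\int_\T(f_k^*)^qG_k\,d\xi$, and we apply H\"older's inequality. In both cases
$$
\int_\D|f|^q\,d\mu\lesssim\CC_\g(\nu)\Big(\sum_k\|f_k^*\|_p^p\Big)^\g,
$$
and Lemma~\ref{maximal} applies.

\emph{Lower estimate.} Assume that $\int|f|^qd\mu\le Q\|f\|_{p,\alpha}^q$ for all $f$. Applying this to $f^j$ gives the same inequality for the parameters $(jp,jq,\alpha/j)$, which have the same $\g$ and $\nu$. So we may assume that $p>1$.

Take finitely many $0\le h_k\in L^p(\T)$ and the corresponding polynomials $F_k$ of Lemma~\ref{test}. For any signs $\varepsilon_k$, \eqref{up}, the bound $\Lambda(R_j)\le e$ and Young's inequality give
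$$
\Big\|\sum_k\varepsilon_kF_k\Big\|_{p,\alpha}^p\lesssim\sum_j\Big(\sum_ke^{-\alpha|j-k|/2}\|h_k\|_p\Big)^p\lesssim\sum_k\|h_k\|_p^p .
$$
At any point, $|\sum_j\varepsilon_jF_j|\ge|F_k|$ for at least half of the choices of signs, as one sees by reversing $\varepsilon_k$. Averaging over the signs and using \eqref{low}, we obtain
$$
\sum_k\int_{R_k}\Big(\inf_{I_z}h_k\Big)^q d\nu(z)\lesssim Q\Big(\sum_k\|h_k\|_p^p\Big)^\g .
$$
If $\g\ge1$, take a single $h_k$, the characteristic function of the arc concentric with $I$ and twice as long (or of $\T$, if $|I|\ge1/2$). This gives $\nu(S_k(I))\lesssim Q|I|^\g$.

If $\g<1$, take $h_k=(\mathcal M\psi_k)^{1/q}$ with $0\le\psi_k\in L^{1/\g}(\T)$. Then $\inf_{I_z}h_k^q\ge\tau(z)^{-1}\int_{I_z}\psi_k\,d\xi$. By Fubini's theorem and the maximal theorem,
$$
\sum_k\int_\T\psi_kG_k\,d\xi\lesssim Q\Big(\sum_k\|\psi_k\|_{1/\g}^{1/\g}\Big)^\g .
$$
Duality yields $\CC_\g(\nu)\lesssim Q$.
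\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first estimate is Proposition~\ref{embed} with $\alpha=1/p$. If $\g\ge1$, the same proposition and \eqref{cov1} give
$$
\sup_a\int_\D|b_a|^{2\g}d\mu\le\|Id\|^{2\g}_{A^2_\om\to L^{2\g}_\mu}\lesssim\CC_\g(W^\g\mu)\lesssim\sup_a\int_\D|b_a|^{2\g}d\mu .
$$
By \eqref{point} and Montel's theorem, the embedding into $L^q_{\mu-\mu_k}$ is compact for each $k$. So $Id$ is compact if $\|Id\|_{A^p_\om\to L^q_{\mu_k}}\to0$. The converse holds because a totally bounded subset of $L^q_\mu$ has uniformly small tails. Now apply the first estimate to $\mu_k$. For $\g<1$, the quantity $\CC_\g(W^\g\mu_k)^{1/(1-\g)}$ is a tail of the series defining $\CC_\g(W^\g\mu)$.
\end{proof}

\section{Boundedness and compactness of Toeplitz operators}\label{s4}

We use the following known facts about doubling weights.

\begin{lettertheorem}\label{B}
A radial weight with $m_n\le Cm_{2n}$ for all $n$ belongs to $\DD$ \cite[Lemma~A]{PRS}. If $\om\in\DD$, then:
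\begin{enumerate}
\item[(i)] $P_\om$ is bounded on $L^p_\om$ for $1<p<\infty$ \cite[Theorem~7]{PR21};
\item[(ii)] for $\g\ge1$, conditions (iii) and (iv) of Theorem~\ref{A} are equivalent \cite[Theorem~1]{PR15};
\item[(iii)] $K(a)\asymp1/\om(S(a))$, and there is $\delta\in(0,1]$ such that $|B_a|\gtrsim1/\om(S(a))$ on $S(a_\delta)$, where $a_\delta=(1-\delta(1-|a|))a/|a|$ \cite[Theorem~C and Lemma~7]{PRS}.
\end{enumerate}
\end{lettertheorem}

For an analytic function $F$ and a polynomial $g$, write $\langle F,g\rangle=\sum_j\widehat F(j)\overline{\widehat g(j)}\,m_j$. This equals $\int F\overline g\,\om\,dA$ when $F\in A^1_\om$. Expanding the kernel shows that, for polynomials $f$ and $g$,
\begin{equation}\label{form}
\langle\Tm f,g\rangle=\int_\D f\,\overline g\,d\mu .
\end{equation}

\subsection{Positive results}

\begin{lemma}\label{proj}
Let $\om$ be a radial weight and $1<p<\infty$.
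\begin{enumerate}
\item[(i)] The Fourier multiplier equal to $e^{\ell_j(t)}$ for $j\ge0$ and to $0$ for $j<0$ has norm at most $C_pW[t]$ on $L^p(\T)$.
\item[(ii)] $P_\om$ is bounded on $L^p(\D,W^{1-p/2}\om\,dA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{j\ge0:e^{\ell_j(t)}>y\}$ are intervals, since $j\mapsto\ell_j(t)$ is concave. The multiplier is the integral of their characteristic functions over $0<y<W[t]$. So (i) follows from the M.~Riesz theorem.

The contribution of the circle $|z|=e^{-s}$ to $P_\om f$ on the circle $|z|=e^{-t}$ is given by the multiplier $e^{\ell_j((s+t)/2)}$. By Minkowski's inequality, (i) and Lemma~\ref{annuli}(ii),
$$
\frac{M_p[t,P_\om f]}{W[t]^{1/2}}\lesssim\int_\D e^{-|k(s)-k(t)|/2}\,\frac{M_p[s,f]}{W[s]^{1/2}}\,d\Lambda ,
$$
where $s$ is the variable of integration. The kernel $e^{-|k(s)-k(t)|/2}$ is symmetric and has bounded $\Lambda$-integrals, because $\Lambda(R_k)\le e$. Schur's test gives (ii).
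\end{proof}

\begin{proposition}\label{toep}
Let $1<p,q<\infty$ and $\g=\frac1p+\frac1{q'}$. For every radial weight, $\|\Tm\|_{X^p_\om\to X^q_\om}\asymp\CC_\g(W\mu)$. If $\om\in\DD$, then also $\|\Tm\|_{A^p_\om\to A^q_\om}\asymp\CC_\g(W^\g\mu)$.
\end{proposition}

\begin{proof}
Let $(V,\Lambda',\alpha)$ be $(W^{-1/2},\Lambda,1)$ in the first case and $(1,\om\,dA,\g)$ in the second. Put $\mathcal L^x=\{h:hV\in L^x(\Lambda')\}$, and let $E^x$ be its analytic subspace. Thus $E^x$ is $X^x_\om$ or $A^x_\om$. In both cases $V^2d\Lambda'=\om\,dA$. Also $P_\om$ is bounded on $\mathcal L^x$ for $1<x<\infty$, by Lemma~\ref{proj} or Theorem~\ref{B}(i).

We first note that, for every analytic $F$ and $1<x<\infty$,
\begin{equation}\label{dual}
\|F\|_{E^x}\asymp\sup\{|\langle F,g\rangle|:\ g\text{ a polynomial},\ \|g\|_{E^{x'}}\le1\}.
\end{equation}
One direction is H\"older's inequality. For the other, let $h$ be bounded with compact support in $\D$. Then $P_\om h$ is analytic across $\T$, and its Taylor polynomials $g_N$ converge to it uniformly on $\D$. Moreover $\langle F,g_N\rangle\to\int F\overline h\,\om\,dA$. Since $\|P_\om h\|_{E^{x'}}\lesssim\|h\|_{\mathcal L^{x'}}$, taking the supremum over $h$ gives \eqref{dual}.

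By \eqref{form} and \eqref{dual}, $\|\Tm\|_{E^p\to E^q}$ is comparable to the norm of the form $Q(f,g)=\int f\overline g\,d\mu$ on $E^p\times E^{q'}$. H\"older's inequality gives $\|fg\|_{1/\g,\alpha}\le\|f\|_{E^p}\|g\|_{E^{q'}}$. So Proposition~\ref{embed}, applied to $A^{1/\g,\alpha}\to L^1_\mu$, yields $\|Q\|\lesssim\CC_\g(W^\alpha\mu)$.

Conversely, consider the form $(h_1,h_2)\mapsto Q(P_\om h_1,P_\om h_2)$ on bounded functions of compact support. Its norm on $\mathcal L^p\times\mathcal L^{q'}$ is $\lesssim\|Q\|$. As it is Hermitian, the same holds on $\mathcal L^{q'}\times\mathcal L^p$. By the Riesz--Thorin theorem, the same holds on $\mathcal L^{2/\g}\times\mathcal L^{2/\g}$. Take $h_1=h_2=f\chi_{\{|z|<\rho\}}$, with $f$ a polynomial, and let $\rho\to1^-$. Then $P_\om h_1\to f$ uniformly, so
$$
\int_\D|f|^2\,d\mu\lesssim\|Q\|\,\|f\|^2_{E^{2/\g}} .
$$
This extends to all $f\in E^{2/\g}=A^{2/\g,\alpha/2}$ by density and Fatou's lemma. Proposition~\ref{embed} now gives $\CC_\g(W^\alpha\mu)\lesssim\|Q\|$.
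\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The first estimate is in Proposition~\ref{toep}. Since $\langle B_a,g\rangle=\overline{g(a)}$, \eqref{dual} and \eqref{point} give
$$
\|b_a\|_{X^x_\om}\lesssim\tau(a)^{\frac1x-\frac12},\qquad1<x<\infty .
$$
Hence $\psi_a=\tau(a)^{\frac12-\frac1p}b_a$ is bounded in $X^p_\om$. If $\Tm$ is bounded, then
\begin{equation}\label{ber}
\Ber(a)\le\|\Tm b_a\|_{X^q_\om}\|b_a\|_{X^{q'}_\om}\lesssim\tau(a)^{\g-1}\|\Tm\psi_a\|_{X^q_\om}.
\end{equation}
For $p\le q$ we have $\g\ge1$, and \eqref{ber} and \eqref{cov2} prove the second estimate.

The operators $\mathcal T_{\mu-\mu_k}$ are compact, because their symbols have compact support. So $\Tm$ is compact whenever $\CC_\g(W\mu_k)\to0$. If $q<p$, this follows from $\CC_\g(W\mu)<\infty$. If $p\le q$, it follows from $\tau^{1-\g}\Ber\to0$, by \eqref{cov2}.

Finally, $|\psi_a(z)|\le W(a)^{-1/2}K(|z|^{1/2})$, so $\psi_a\to0$ pointwise as $|a|\to1^-$. Being bounded in the reflexive space $X^p_\om$, it tends to $0$ weakly. If $\Tm$ is compact, \eqref{ber} therefore gives $\tau^{1-\g}\Ber\to0$.
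\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{form}, Proposition~\ref{embed} and \eqref{cov2}, with absolute constants,
$$
\|\Ber\|_{L^\infty}\le\|Id\|^2_{A^2_\om\to L^2_\mu}=\|\Tm\|_{A^2_\om\to A^2_\om}\lesssim\CC_1(W\mu)\lesssim\|\Ber\|_{L^\infty}.
$$
Theorem~\ref{T2} gives (iii)$\Leftrightarrow$(iv). The assertion on compactness is the case $p=q=2$ of Theorem~\ref{T4}.
\end{proof}

\subsection{Weights that are not doubling}

All our counterexamples are placed where $\Phi$ is almost affine on an interval much longer than the reciprocal of its slope.

\begin{lemma}\label{nondoubling}
Let $\om\notin\DD$. For every positive integer $L$ there are $t\le s_0$ and an integer $n$ such that $\Delta_n(t)=0$ and $d=d_n(t)$ satisfies $nd\ge L$. Moreover,
\begin{equation}\label{flat}
W[t+y]\asymp W[t]\,e^{-2ny},\qquad\tau[t+y]\asymp d,\qquad|y|\le d/2 .
\end{equation}
\end{lemma}

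\begin{proof}
Since $\log(m_N/m_{2N})\le2Ns_N$, Theorem~\ref{B} shows that $Ns_N$ is unbounded. As $s_N=\sum_{j\ge0}(s_{2^jN}-s_{2^{j+1}N})$, the sequence $N(s_N-s_{2N})$ is unbounded too. Choose $N\ge L$ with $N(s_N-s_{2N})\ge2L^2$.

The interval $(s_{2N},s_N)$ contains $L$ disjoint open intervals of length $2L/N$. On $(s_{2N},s_N)$ the function $-\Phi'/2$ is monotone, with integer values between $N$ and $2N$. So it varies by at most $N/L$ on one of the $L$ intervals. Let $t$ be the centre of that interval, and let $n\ge N$ be a one-sided value of $-\Phi'/2$ at $t$. Then $\Delta_n(t)=0$, and $|\Delta_n'|\le2N/L$ on the interval. Hence $\Delta_n\le2$ there, and $d\ge L/N\ge L/n$.

For $|y|\le d/2$ we have $\Delta_n(t+y)\le1$ by convexity, and $d_n(t+y)\asymp d$. Lemma~\ref{kernel}(i) now gives \eqref{flat}.
\end{proof}

We also need the following observation.

\medskip
\noindent$(*)$ \emph{Let $\nu_j$ be positive measures with bounded masses and $\sup_j\|\mathcal T_{\nu_j}\|_{A^p_\om\to A^q_\om}=\infty$. Then there is a nonnegative sequence $(c_j)\in\ell^1$ such that $\mathcal T_{\sum c_j\nu_j}:A^p_\om\to A^q_\om$ is unbounded.}
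\medskip

Otherwise $c\mapsto\mathcal T_{\sum c_j\nu_j}$ would map $\ell^1$ linearly into the bounded operators. Its graph would be closed, because each matrix entry with respect to the monomials is continuous in $c$. The closed graph theorem would then bound the norms $\|\mathcal T_{\nu_j}\|$.

Below, $\eta_t$ denotes the normalized arc length on $|z|=e^{-t}$. The operator $\mathcal T_{\eta_t}$ multiplies the $j$th Taylor coefficient by $e^{\ell_j(t)}$.

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T2}, the Carleson condition in (a) means that $\CC(\mu):=\CC_\g(W^\g\mu)$ is finite. So (b) implies (a), by Theorem~\ref{T1} and Proposition~\ref{toep}.

Let $\om\in\DD$ and $p\le q$. Conditions (i), (iii) and (iv) of Theorem~\ref{A} are equivalent by the above and Theorem~\ref{B}(ii). By \eqref{dual} and \eqref{point}, $\|B_a\|_{A^x_\om}\lesssim K(a)^{1/x'}$ for $1<x<\infty$. Hence (i) implies
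$$
\Ber(a)\lesssim\|b_a\|_{A^p_\om}\|b_a\|_{A^{q'}_\om}\lesssim K(a)^{1-\g}\asymp\om(S(a))^{\g-1},
$$
which is (ii). As in \cite{PRS}, Theorem~\ref{B}(iii) gives $\mu(S(a_\delta))\lesssim\Ber(a)\,\om(S(a))$. Since $\om$ is doubling and $\mu$ is finite, (ii) implies (iv).

It remains to show that (a) fails if $\om\notin\DD$ and $(p,q)\ne(2,2)$. Take $t,n,d$ from Lemma~\ref{nondoubling}, and let $y=\pm d/2$.

\emph{Case $q\ne2$.} Let $a=e^{-t}$ and $\mu=\delta_a$, so that $\Tm f=f(a)B_a$. The definition gives $\CC_\beta(W^\beta\delta_z)=K(z)^\beta$ for all $\beta>0$ and $z\in\D$. Thus $\CC(\mu)=K(a)^\g$. By Theorem~\ref{T2}, evaluation at $z$ has norm $\asymp K(z)^{1/x}$ on $A^x_\om$. Evaluating $B_a$ at $e^{-t-y}$, we get $\|B_a\|_{A^q_\om}\gtrsim K[t+y/2]\,K[t+y]^{-1/q}$. By \eqref{flat},
$$
\frac{\|\Tm\|_{A^p_\om\to A^q_\om}}{\CC(\mu)}\gtrsim\frac{K[t+y/2]}{K[t+y]^{1/q}K[t]^{1/q'}}\asymp e^{ny(2/q-1)}.
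$$
For the appropriate sign of $y$ this tends to infinity with $L$. The measures $\delta_a/K(a)^\g$ have masses at most $m_0^\g$, and $\CC$ is countably subadditive. So $(*)$ produces a measure with $\CC(\mu)<\infty$ for which $\Tm$ is unbounded.

\emph{Case $q=2\ne p$.} Let $\mu=\eta_t$ and $\theta=\max\{0,2/p-1\}=2\max\{0,\g-1\}$. Then
$$
\CC(\mu)\gtrsim W[t]^\g\,d^{-\theta/2}.
$$
For $\g>1$ this follows by taking $|I|=\tau[t]$. For $\g<1$ the inner integral in the definition equals $W[t]^\g$ for $k=k(t)$. On the other hand,
$$
\|\Tm f\|^2_{A^2_\om}=\sum_j\big|\widehat f(j)e^{-j(t+y)}\big|^2e^{\ell_j(t-y)}\le M_p^2[t+y,f]\;W[t-y]^{1-\theta}K[t-y]^\theta .
$$
For $p>2$ the inequality follows from $M_2\le M_p$. For $p<2$ it follows from H\"older's inequality with exponents $p'/2$ and $1/\theta$, together with the Hausdorff--Young inequality. Lemma~\ref{means} gives $M_p^p[t+y,f]\lesssim W[t+y]\,\|f\|^p_{A^p_\om}$. Since $2/p+1=2\g$, \eqref{flat} yields
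$$
\frac{\|\Tm\|_{A^p_\om\to A^2_\om}}{\CC(\mu)}\lesssim e^{ny(1-2/p)}.
$$
For the appropriate sign of $y$ this tends to $0$ as $L\to\infty$. So there are measures $\nu_j$ with $\|\mathcal T_{\nu_j}\|\le2^{-j}$ and $\CC(\nu_j)\to\infty$. Their sum $\mu$ is finite, because $\nu_j(\D)=m_0\,\mathcal T_{\nu_j}(1)(0)$. The operator $\Tm$ is bounded, while $\CC(\mu)\ge\sup_j\CC(\nu_j)=\infty$.
\end{proof}

We close by showing that, for $p=q$, the failure of (a) cannot be repaired by any other condition that passes to smaller measures.

\begin{proposition}\label{monotone}
Let $1<p<\infty$, $p\ne2$ and $\om\notin\DD$. There are finite measures $0\le\nu\le\mu$ such that $\Tm$ is bounded on $A^p_\om$ and $\mathcal T_\nu$ is not.
\end{proposition}

\begin{proof}
Take $t,n,d$ from Lemma~\ref{nondoubling}. Let $y=\pm d/2$ and $l=\lceil2n/p\rceil$, and put
$$
\mu_L=\frac{\eta_t}{W[t]},\qquad d\nu_L(z)=\frac{1+\cos((n-l)\arg z)}2\,d\mu_L(z).
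$$
The masses of these measures are at most $m_0$. By Lemma~\ref{proj}(i), applied on each circle, $\|\mathcal T_{\mu_L}\|_{A^p_\om\to A^p_\om}\le C_p$.

Since $W[t]=e^{-2nt}/m_n$, the $n$th Taylor coefficient of $\mathcal T_{\nu_L}(z^l)$ is at least $\frac14e^{(n-l)t}$. Lemma~\ref{means} and \eqref{flat} give
$$
\|\mathcal T_{\nu_L}(z^l)\|_{A^p_\om}\gtrsim\frac{e^{(n-l)t}e^{-n(t+y)}}{W[t+y]^{1/p}}\asymp\frac{e^{-lt}}{W[t]^{1/p}}\,e^{ny(2/p-1)}.
$$
Also $\|z^l\|_{A^p_\om}\le m_n^{1/p}\le e^{s_0}e^{-lt}W[t]^{-1/p}$. For the appropriate sign of $y$, it follows that $\|\mathcal T_{\nu_L}\|\to\infty$ as $L\to\infty$. Choose $(c_L)$ by $(*)$, and set $\nu=\sum c_L\nu_L$ and $\mu=\sum c_L\mu_L$.
\end{proof}

\end{document}
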